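\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Esf}{{\mathsf E}}
\newcommand{\Wsf}{{\mathsf W}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Csf}{{\mathsf C}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\msf}{{\mathsf m}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Am}{{\mathbf A}}
\newcommand{\Bm}{{\mathbf B}}
\newcommand{\Fm}{{\mathbf F}}
\newcommand{\Gm}{{\mathbf G}}
\newcommand{\Hm}{{\mathbf H}}
\newcommand{\Id}{{\mathbf I}}
\newcommand{\Mm}{{\mathbf M}}
\newcommand{\Pm}{{\mathbf P}}
\newcommand{\Qm}{{\mathbf Q}}
\newcommand{\Xm}{{\mathbf X}}
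\newcommand{\Zm}{{\mathbf Z}}
\newcommand{\Om}{{\mathbf \Omega}}
\newcommand{\Pim}{{\mathbf \Pi}}
\newcommand{\uv}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\xv}{{\mathbf x}}
\newcommand{\yv}{{\mathbf y}}
\newcommand{\zv}{{\mathbf z}}
\newcommand{\Fq}{\mathbb{F}_{\qsf}}
\newcommand{\T}{{\mathrm T}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Erasure Capacity of Stabilizer Codes with Bounded-Weight Checks on Large Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies quantum stabilizer codes in which every check acts on at most $\Wsf$ qudits. Without this constraint, the capacity of the quantum erasure channel with erasure probability $p\leq 1/2$ is $1-2p$. Delfosse and Z\'emor proved in 2012 that a fixed $\Wsf$ forces a strictly smaller rate, and recent constructions approach $1-2p$ by letting $\Wsf$ grow. The optimal rate for a given $\Wsf\geq 3$ has remained unknown. We determine it when the dimension of the qudits is unrestricted: for every $\Wsf\geq 2$ it equals
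\[
1-\frac{2p}{1-(1-p)^{\Wsf}+p^{\Wsf}} .
\]
The same expression is the optimal asymptotic rate at relative minimum distance $p$, and the capacity of the depolarizing channel under the same assumptions. The converse rests on a puncturing argument that determines how much degeneracy can help. It holds for every local dimension, including qubits, and is strictly tighter than the Delfosse--Z\'emor bound for all $0<p<1/2$. The matching codes are Calderbank--Shor--Steane codes built from tensor products of Reed--Solomon projections, and their local dimension grows with the block length. In particular, checks of weight three give a positive rate at every relative distance below $1/2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background on quantum codes with low-weight checks}
A stabilizer code stores quantum information in the joint eigenspace of commuting Pauli operators, called checks~\cite{gottesman,ketkar}. Errors are diagnosed by measuring the checks, and a measurement becomes harder as it involves more of the physical systems (qudits). It is therefore natural to ask what is lost when the weight of each check is bounded.

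With unrestricted checks, two limits coincide. The quantum Singleton bound~\cite{rains} limits the rate at relative distance $p\le 1/2$ to $1-2p$, and the capacity of the quantum erasure channel is also $1-2p$~\cite{bds}. Following the discovery of asymptotically good quantum low-density parity-check (LDPC) codes~\cite{pk,lz}, both limits were approached with checks of constant weight. Bergamaschi, Golowich and Gunn~\cite{bgg} approached the Singleton bound over large alphabets; see~\cite{mstw} for a construction whose check weight is polynomial in the inverse of the gap. Pfister, Sprumont and Z\'emor~\cite{psz} showed that quantum Tanner codes approach the erasure capacity. In these works the check weight is chosen after the gap, and grows as the gap shrinks.

\subsection{Rate limits for a given check weight}
This growth cannot be avoided. For classical linear codes with checks of weight at most $\Wsf$, an argument going back to Gallager~\cite{gallager} bounds the rate on the erasure channel by $1-p/(1-(1-p)^{\Wsf})$; see~\cite{ru}. The reason is that a check which meets no erased position is of no use to the decoder.

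The quantum problem has two further difficulties. The first concerns the converse. A stabilizer code may be {\it degenerate}: an error that belongs to the stabilizer needs no correction. The erased set may support many such errors, and they may be products of checks that individually reach far outside it. Delfosse and Z\'emor~\cite{dz} controlled their number by a concavity argument, and obtained the bound recalled in Theorem~\ref{thm:dz}. The second difficulty concerns achievability. Checks have to commute, so they cannot be drawn independently at random.

More is known about very small weights. Commuting checks of weight two do not produce topological order in any local dimension~\cite{bv}. On qubits, checks of weight three cannot give a distance larger than two, and further bounds for small weights and finite lengths appear in~\cite{wang,wei}. To our knowledge, however, no construction has been shown to meet a converse bound on the erasure channel for any $\Wsf\geq3$ and $0<p<1/2$, whatever the local dimension.

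\subsection{Main Contribution}
We determine the optimal rate for every check weight $\Wsf\geq2$, with no restriction on the local dimension. It is given by
\begin{align}
\Phi_{\Wsf}(p):=1-\frac{2p}{1-(1-p)^{\Wsf}+p^{\Wsf}}, \qquad 0<p\leq \frac12. \label{eq:Phi}
\end{align}
The result has three parts.
\begin{itemize}
\item We prove a converse bound for all stabilizer codes, degenerate or not. It improves the bound in~\cite{dz}, also for qubits. The proof punctures one qudit at a time and follows the weights in a basis of the stabilizer.
\item We construct Calderbank--Shor--Steane (CSS) codes~\cite{cs,steane} on $\Nsf$ qudits that correct any $\Esf$ erasures and have rate at least $\Phi_{\Wsf}(\Esf/\Nsf)$. This is within $\Wsf(\Wsf-1)/(2\Nsf)$ of the converse at every block length.
\item We deduce that $\Phi_{\Wsf}(p)$ is the capacity of both the erasure channel and the depolarizing channel for this class of codes.
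\end{itemize}
In our codes, the local dimension and the number of checks per qudit grow with $\Nsf$ (see Remark~\ref{rem:dimension}). For a fixed local dimension, we prove the converse only.

\subsection{Paper Organization}
Section~\ref{sec:system} formulates the problem and recalls the known bounds. The main theorem is stated in Section~\ref{sec:main}. Its converse is proved in Section~\ref{sec:converse} and its achievability in Section~\ref{sec:achievability}. Section~\ref{sec:conclusion} lists the questions that remain, and the Appendices prove four auxiliary lemmas.

\subsection{Notation Convention}
We write system parameters in sans-serif, vectors and matrices in bold, and sets and vector spaces in calligraphic letters. We let $[n]:=\{1,\ldots,n\}$, and $\binom{x}{y}=0$ for integers $0\leq x<y$. For a matrix $\Mm$ over the finite field $\Fq$, $\col(\Mm)$ and $\row(\Mm)$ are its column and row spaces, and $\Mm[\Ic,\Jc]$ is its submatrix with rows in $\Ic$ and columns in $\Jc$. The identity matrix is $\Id$, or $\Id_n$ when its size matters. The Kronecker product is $\otimes$, and $\Mm^{\otimes 0}$ is the scalar $1$. A random $j$-subset is always uniformly distributed.

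\section{System Model}
\label{sec:system}

{\it Codes.}
There are $\Nsf$ qudits, each of dimension $\qsf^{\msf}$, where $\qsf$ is a prime power. We view a qudit as $\msf$ registers of dimension $\qsf$. Up to phases, the Pauli operators on qudit $k$ form the space $\Vc_k=\Fq^{\msf}\times\Fq^{\msf}$, equipped with the symplectic form $\langle(\xv,\zv),(\xv',\zv')\rangle=\xv\cdot\zv'-\zv\cdot\xv'$. For $\Dc\subseteq[\Nsf]$, let $\Vc_{\Dc}:=\bigoplus_{k\in\Dc}\Vc_k$. A stabilizer code is specified by a subspace $\Sc\subseteq\Vc_{[\Nsf]}$ with $\Sc\subseteq\Sc^{\perp}$~\cite{ketkar}. It stores $\Nsf\msf-\dim\Sc$ logical registers, so its rate is
\begin{align}
\Rsf:=1-\frac{\dim\Sc}{\Nsf\msf}.
\end{align}
Taking $\qsf$ prime, we obtain every stabilizer code on qudits of prime power dimension.

{\it Check weight.}
The support of a vector is the set of qudits on which it is nonzero, and its weight is the size of its support. Thus weights count qudits, not registers. The code has check weight at most $\Wsf$ if $\Sc$ is spanned by vectors of weight at most $\Wsf$.

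{\it Erasures.}
A set $\Dc$ of erased qudits is correctable if and only if
\begin{align}
\Sc^{\perp}\cap\Vc_{\Dc}\subseteq\Sc. \label{eq:correctable}
\end{align}
Subsets of correctable sets are correctable. All sets of size $\Esf$ are correctable if and only if the minimum distance exceeds $\Esf$.

{\it Random noise.}
Each qudit is hit independently with probability $p$. If $\Dc$ is the set of hit qudits, the error $\uv$ is uniform on $\Vc_{\Dc}$. The decoder observes the syndrome, i.e., the coset $\uv+\Sc^{\perp}$, and succeeds if it outputs an element of $\uv+\Sc$. On the {\it erasure channel} the decoder also observes $\Dc$. On the {\it depolarizing channel} it does not.

{\it Objective.}
Let $\Rsf^{\star}(\Nsf,\Esf,\Wsf)$ be the supremum, over all $\qsf$ and $\msf$, of the rates of codes on $\Nsf$ qudits that have check weight at most $\Wsf$ and correct every set of $\Esf$ erasures. A rate $R$ is achievable on a channel if there is a sequence of codes with check weight at most $\Wsf$, with $\Nsf\to\infty$ and $\liminf\Rsf\geq R$, whose probability of decoding failure tends to $0$. Here $\qsf$ and $\msf$ may depend on $\Nsf$. The suprema of the achievable rates on the two channels are denoted by $\Csf_{\rm er}(p,\Wsf)$ and $\Csf_{\rm dep}(p,\Wsf)$. We want to determine these three quantities.

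{\it Existing converse bound.}
The following bound is the closest earlier result.
\begin{thm}[\cite{dz}]
\label{thm:dz}
On the erasure channel with $0<p<1/2$, every rate $R$ achievable by qubit stabilizer codes of check weight at most $\Wsf$ satisfies
\begin{align}
R\leq 1-\frac{2p}{1-(1-2p)(1-p)^{\Wsf-1}}. \label{eq:dz}
\end{align}
\end{thm}

{\it Existing achievable bound.}
In the other direction, the loss is known to vanish as $\Wsf$ grows.
\begin{thm}[\cite{bgg}]
\label{thm:bgg}
For every $\gamma>0$ and $0<R<1$, there is an infinite family of quantum LDPC codes of rate $R$ and relative distance $(1-R-\gamma)/2$, whose local dimension and check weight do not depend on the block length.
\end{thm}

Our proofs use neither of these theorems.

\section{Main Result}
\label{sec:main}
With $\Phi_{\Wsf}$ defined in~\eqref{eq:Phi}, the optimal rates are as follows.

\begin{thm}
\label{thm:main}
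Let $\Wsf\geq2$.
\begin{enumerate}
\item For all $\Nsf\geq\Wsf$ and $1\leq\Esf\leq\Nsf/2$,
\begin{align}
\Phi_{\Wsf}\Big(\frac{\Esf}{\Nsf}\Big)
\leq\Rsf^{\star}(\Nsf,\Esf,\Wsf)
&\leq 1-\frac{2\Esf}{\Nsf}\cdot\frac{\binom{\Nsf}{\Wsf}}{\binom{\Nsf}{\Wsf}-\binom{\Nsf-\Esf}{\Wsf}+\binom{\Esf}{\Wsf}} \label{eq:finite}\\
&\leq\Phi_{\Wsf}\Big(\frac{\Esf}{\Nsf}\Big)+\frac{\Wsf(\Wsf-1)}{2\Nsf}. \label{eq:gap}
\end{align}
Hence $\Rsf^{\star}(\Nsf,\lfloor p\Nsf\rfloor,\Wsf)\to\Phi_{\Wsf}(p)$ as $\Nsf\to\infty$, for every $0<p\leq1/2$.
\item For all $0<p\leq1/2$,
\begin{align}
\Csf_{\rm er}(p,\Wsf)=\Csf_{\rm dep}(p,\Wsf)=\Phi_{\Wsf}(p), \label{eq:capacity}
\end{align}
and both capacities are $0$ for $p>1/2$.
\end{enumerate}
\end{thm}

Several consequences can be read off the formula.
\begin{itemize}
\item The converse is strictly tighter than~\eqref{eq:dz} for $0<p<1/2$. Indeed,
\[
(1-p)^{\Wsf}-p^{\Wsf}=(1-2p)\sum_{j=0}^{\Wsf-1}p^j(1-p)^{\Wsf-1-j},
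\]
and~\eqref{eq:dz} retains only the term $j=0$. For $\Wsf=4$ and $p=1/4$, the bound drops from $37/101\approx0.366$ to $3/11\approx0.273$. As $p\to0$, it drops from $1-2/(\Wsf+1)$ to $1-2/\Wsf$.
\item We have $\Phi_2(p)=0$, whereas
\[
\Phi_3(p)=\frac{(1-p)(1-2p)}{3-3p+2p^2}.
\]
On large qudits, weight three therefore suffices for a positive rate at every relative distance below $1/2$, and for rates approaching $1/3$ at small relative distances. This contrasts with the situation for qubits~\cite{wang,wei}.
\item For fixed $0<p<1/2$, the least check weight that comes within $\epsilon$ of $1-2p$ is $\frac{\ln(1/\epsilon)}{\ln(1/(1-p))}+O(1)$ as $\epsilon\to0$.
\item The term $(1-p)^{\Wsf}$ in~\eqref{eq:Phi} is the classical loss from checks that avoid the erased set. The term $p^{\Wsf}$ is the gain from checks that lie inside it. The theorem shows that degeneracy offers this gain and no more.
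\end{itemize}

\section{Converse Proof of Theorem~\ref{thm:main}}
\label{sec:converse}
For a subspace $\Kc$ of a direct sum of $n$ finite-dimensional spaces, let $\Kc(\Jc)$ be the subspace of its vectors supported in $\Jc\subseteq[n]$. Let $f_{\Kc}(j)$ be the expectation of $\dim\Kc(\Jc)$ for a random $j$-subset $\Jc$.

We start from the dimension count in~\cite{dz}. The space $\Sc^{\perp}\cap\Vc_{\Dc}$ is the orthogonal complement, within $\Vc_{\Dc}$, of the projection of $\Sc$ onto $\Vc_{\Dc}$. This projection has dimension $\dim\Sc-\dim\Sc([\Nsf]\setminus\Dc)$. Thus
\begin{align}
g(\Dc)&:=\dim(\Sc^{\perp}\cap\Vc_{\Dc})-\dim\Sc(\Dc)\nonumber\\
&=2\msf|\Dc|-\dim\Sc+\dim\Sc([\Nsf]\setminus\Dc)-\dim\Sc(\Dc). \label{eq:g}
\end{align}
We have $0\leq g(\Dc)\leq2\msf|\Dc|$, and $g(\Dc)=0$ if and only if $\Dc$ is correctable. Let $\epsilon_j$ be the fraction of $j$-subsets that are not correctable. Averaging~\eqref{eq:g} over the $\Esf$-subsets gives
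\begin{align}
2\msf\Esf\,(1-\epsilon_{\Esf})\leq\dim\Sc-\big(f_{\Sc}(\Nsf-\Esf)-f_{\Sc}(\Esf)\big). \label{eq:average}
\end{align}

We thus need a lower bound on the difference in~\eqref{eq:average}. Its first term is bounded below by counting the checks that avoid a random set. Such counts appear in~\cite{dz}, and in~\cite{wan} for keys shared by groups of users. The second term, however, can be much larger than the number of checks inside a random set, so we treat the two terms together.

For integers $0\leq a\leq b$ with $a+b\leq n$, and $0\leq j\leq n$, define
\begin{align}
\varphi_{n,a,b}(j):=\frac{\binom{b}{j}-\binom{a}{j}}{\binom{n}{j}}. \label{eq:varphi}
\end{align}
This is the probability that a fixed $j$-set lies in a random $b$-subset of $[n]$, minus the same probability for a random $a$-subset. Note that $\varphi_{n,a,b}(0)=0$. The next lemma, proved in Appendix~\ref{app:monotone}, is where the condition $a+b\leq n$ is needed.

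\begin{lem}
\label{lem:monotone}
The function $\varphi_{n,a,b}(j)$ is nonincreasing on $1\leq j\leq n$.
\end{lem}

The main step of the converse is the following inequality.

\begin{lem}
\label{lem:puncture}
If $\Kc$ has a basis whose vectors have supports $\Gc_1,\ldots,\Gc_r\subseteq[n]$, then for $0\leq a\leq b$ with $a+b\leq n$,
\begin{align}
f_{\Kc}(b)-f_{\Kc}(a)\geq\sum_{c\in[r]}\varphi_{n,a,b}(|\Gc_c|). \label{eq:puncture}
\end{align}
\end{lem}
\begin{proof}
We use induction on $a$, for all $n$, $b$ and $\Kc$ at once. If $a=0$, then $f_{\Kc}(a)=0$. Since $\dim\Kc(\Jc)$ is at least the number of $c$ with $\Gc_c\subseteq\Jc$, taking expectations gives~\eqref{eq:puncture}.

Let $a\geq1$. The subspaces $\Kc(\{1\}),\ldots,\Kc(\{n\})$ are linearly independent. Take a basis of each, and extend their union to a basis of $\Kc$ by vectors from the given basis. This replaces some of the given vectors by equally many vectors of weight one. By Lemma~\ref{lem:monotone}, the right-hand side of~\eqref{eq:puncture} does not decrease. We may therefore assume that the given basis contains a basis of $\Kc(\{k\})$ for every $k\in[n]$.

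Let $\Kc^k$ be the image of $\Kc$ under deletion of the $k$-th component. The kernel of this deletion on $\Kc$ is $\Kc(\{k\})$. Hence the basis vectors with $\Gc_c\neq\{k\}$ are mapped to a basis of $\Kc^k$, with supports $\Gc_c\setminus\{k\}$. Moreover, for every $\Jc\subseteq[n]\setminus\{k\}$,
\begin{align}
\dim\Kc(\Jc\cup\{k\})=\dim\Kc(\{k\})+\dim\Kc^k(\Jc). \label{eq:exact}
\end{align}
If $k$ is uniform on $[n]$ and $\Jc$ is a random $(j-1)$-subset of $[n]\setminus\{k\}$, then $\Jc\cup\{k\}$ is a random $j$-subset of $[n]$. Therefore
\begin{subequations}
\begin{align}
f_{\Kc}(b)-f_{\Kc}(a)
&=\frac1n\sum_{k\in[n]}\big(f_{\Kc^k}(b-1)-f_{\Kc^k}(a-1)\big) \label{eq:step1}\\
&\geq\frac1n\sum_{k\in[n]}\sum_{c\in[r]}\varphi_{n-1,a-1,b-1}(|\Gc_c\setminus\{k\}|) \label{eq:step2}\\
&=\sum_{c\in[r]}\varphi_{n,a,b}(|\Gc_c|). \label{eq:step3}
\end{align}
\end{subequations}
In~\eqref{eq:step1}, the term $\dim\Kc(\{k\})$ from~\eqref{eq:exact} cancels. Step~\eqref{eq:step2} is the induction hypothesis; the indices with $\Gc_c=\{k\}$ contribute $\varphi_{n-1,a-1,b-1}(0)=0$. Step~\eqref{eq:step3} holds because $\Gc_c\setminus\{k\}\subseteq\Jc$ if and only if $\Gc_c\subseteq\Jc\cup\{k\}$.
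\end{proof}

{\it Worst-case erasures.}
Put $\delta:=\Esf/\Nsf$ and $\psi_j:=1-\varphi_{\Nsf,\Esf,\Nsf-\Esf}(j)$. By Lemma~\ref{lem:monotone}, $2\delta=\psi_1\leq\psi_2\leq\cdots\leq\psi_{\Nsf}$. The stabilizer has a basis of vectors of weight at most $\Wsf$, so Lemma~\ref{lem:puncture} gives
\[
f_{\Sc}(\Nsf-\Esf)-f_{\Sc}(\Esf)\geq(1-\psi_{\Wsf})\dim\Sc .
\]
Substituting into~\eqref{eq:average}, we obtain $2\msf\Esf(1-\epsilon_{\Esf})\leq\psi_{\Wsf}\dim\Sc$, that is,
\begin{align}
\Rsf\leq1-(1-\epsilon_{\Esf})\frac{2\delta}{\psi_{\Wsf}}. \label{eq:robust}
\end{align}
With $\epsilon_{\Esf}=0$, this is the upper bound in~\eqref{eq:finite}.

For~\eqref{eq:gap}, let $J$ be the number of distinct values among $\Wsf$ independent uniform draws from $[\Nsf]$. All draws fall in a random $b$-subset with probability $(b/\Nsf)^{\Wsf}$. Hence
\[
\bar\psi:=\mathbb{E}[\psi_J]=1-(1-\delta)^{\Wsf}+\delta^{\Wsf}.
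\]
We have $2\delta\leq\bar\psi\leq\psi_{\Wsf}$ and $\bar\psi\geq\Pr(J=\Wsf)\,\psi_{\Wsf}\geq\big(1-\binom{\Wsf}{2}/\Nsf\big)\psi_{\Wsf}$. Thus
\[
\frac{2\delta}{\bar\psi}-\frac{2\delta}{\psi_{\Wsf}}
=\frac{2\delta}{\bar\psi}\Big(1-\frac{\bar\psi}{\psi_{\Wsf}}\Big)\leq\frac{\Wsf(\Wsf-1)}{2\Nsf},
\]
which proves~\eqref{eq:gap}.

{\it Random noise.}
Given $\Dc$ and the syndrome, the error is uniformly distributed over $\qsf^{g(\Dc)}$ cosets of $\Sc$. On either channel, a decoder therefore fails with probability at least $1/2$ when $\Dc$ is not correctable. Fix $0<p'<\min\{p,1/2\}$ and let $\Esf=\lfloor p'\Nsf\rfloor$. As $\epsilon_j$ is nondecreasing in $j$, the failure probability is at least $\frac12\Pr(|\Dc|\geq\Esf)\,\epsilon_{\Esf}$. Since $\Pr(|\Dc|\geq\Esf)\to1$, reliable decoding forces $\epsilon_{\Esf}\to0$. Also $\psi_{\Wsf}\to1-(1-p')^{\Wsf}+(p')^{\Wsf}$, so~\eqref{eq:robust} gives $\limsup\Rsf\leq\Phi_{\Wsf}(p')$. Letting $p'$ tend to $\min\{p,1/2\}$, and noting that $\Phi_{\Wsf}(1/2)=0$, completes the converse.

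\section{Achievability Proof of Theorem~\ref{thm:main}}
\label{sec:achievability}
A pair of matrices $\Hm_X,\Hm_Z$ with $\Hm_X\Hm_Z^{\T}=\mathbf 0$ defines a CSS code, whose stabilizer is $\row(\Hm_X)\times\row(\Hm_Z)$. Each column corresponds to a register. We will write the zero matrix as a sum of $\Wsf$ matrices of carefully chosen ranks, and obtain the columns by factoring the summands. As in hypergraph product codes~\cite{tz}, commutation comes from an identity between tensor products. As in product codes~\cite{elias}, erasures are removed one tensor factor at a time. A small case shows the mechanism.

\begin{example}[$(\Nsf,\Esf,\Wsf)=(5,2,3)$]
\label{ex:small}
Let $\qsf=7$ and $\Uc=\Fq^2\otimes\Fq^5$. A coordinate of $\Uc$ is a pair $(s,k)\in[2]\times[5]$, and we call $k$ its position. Lemma~\ref{lem:block} below provides an idempotent $10\times10$ matrix $\Pm$ such that, for
\[
\Bm=\begin{bmatrix}1&1\\2&1\end{bmatrix}\otimes\Id_5,
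\]
both $\Pm$ and $\Pm+\Bm$ have rank $6$. Each of them becomes invertible when the rows and columns at any two positions are deleted. On $\Uc\otimes\Uc$, whose coordinates have two positions $k_1,k_2$, consider
\begin{align*}
\Om_0&=\Pm\otimes\Pm-(\Pm-\Id)\otimes(\Pm-\Id), && \text{of rank } 36+16=52,\\
\Om_1&=-\Id\otimes(\Pm+\Bm), && \text{of rank } 60,\\
\Om_2&=-(\Pm-\Id)\otimes\Id+\Id\otimes\Bm, && \text{of rank } 100.
\end{align*}
The matrix $\Om_2$ is invertible because $\Pm-\Id$ has eigenvalues $0$ and $-1$, while $\Bm$ has neither. Expanding the products shows that $\Om_0+\Om_1+\Om_2=\mathbf 0$.

Take rank factorizations $\Om_i=\Xm_i\Zm_i^{\T}$, and let $\Hm_X=[\Xm_0,\Xm_1,\Xm_2]$ and $\Hm_Z=[\Zm_0,\Zm_1,\Zm_2]$. Then $\Hm_X\Hm_Z^{\T}=\mathbf 0$. There are $212$ registers and $200$ checks, so at least $12$ registers are encoded.

The matrix $\Om_1$ acts as the identity on $k_1$. Its factorization can thus be chosen so that the $60$ columns form five groups, with group $k$ appearing only in the rows with $k_1=k$. We place group $k$ in qudit $k$. The columns from $\Om_2$ are placed in the same way according to $k_2$. All $52$ columns from $\Om_0$ go to a single qudit $h$. Each check now acts only on the qudits $h$, $k_1$ and $k_2$.

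Suppose that a set $\Dc$ of two qudits is erased. The $36$ rows with $k_1,k_2\notin\Dc$ see only the error on the first $52$ registers. They determine it up to a space of dimension $16$, which is exactly the ambiguity caused by the $16$ checks of the other type with $k_1,k_2\in\Dc$. Next, the rows with $k_2\notin\Dc$ determine the error on the next $60$ registers, by the property of $\Pm+\Bm$. Finally, the full syndrome determines the error on the last $100$ registers.

We take five copies of this code, one for each $h$, so that all qudits have the same size. The rate is at least $12/212=3/53=\Phi_3(2/5)$. The role of $\Bm$ is to raise the rank of $\Om_2$ without raising that of $\Om_1$. With $\Bm=\mathbf 0$, the rank of $\Om_2$ would be $40$, and the count above would guarantee no logical register.
\hfill$\square$
\end{example}

For the general construction, let $t:=\Wsf-1$, let $\qsf>(2\Nsf)^t$ be a prime power, and let $\Uc:=\Fq^2\otimes\Fq^{\Nsf}$. As in the example, the coordinate $(s,k)$ has position $k$.

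{\it Building block.}
Call a $2\Nsf\times2\Nsf$ matrix {\it admissible} if it has rank $2(\Nsf-\Esf)$ and, for every $\Esf$-subset $\Dc$, its submatrix on the rows and columns with positions outside $\Dc$ is invertible. For $\beta\in\Fq$, put
\begin{align}
\Bm^{\circ}(\beta):=\begin{bmatrix}\beta&\beta\\ \beta+1&\beta\end{bmatrix},\qquad
\Bm(\beta):=\Bm^{\circ}(\beta)\otimes\Id_{\Nsf}. \label{eq:B}
\end{align}
The following lemma is proved in Appendix~\ref{app:block}.

\begin{lem}
\label{lem:block}
If $\qsf>\Nsf$ and $1\leq\Esf\leq\Nsf/2$, there is an admissible matrix $\Pm$ with $\Pm^2=\Pm$ such that $\Pm+\Bm(\beta)$ is admissible for every $\beta\neq-1$.
\end{lem}

{\it Choice of the summands.}
Given $\beta_2,\ldots,\beta_t$, write $\Bm_i:=\Bm(\beta_i)$. Define matrices $\Fm_i$ on $\Uc^{\otimes i}$ by $\Fm_1:=\Id_{2\Nsf}$ and
\begin{align}
\Fm_{i+1}:=(\Pm-\Id)^{\otimes i}\otimes\Id_{2\Nsf}-\Fm_i\otimes\Bm_{i+1},\qquad i\in[t-1]. \label{eq:F}
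\end{align}

\begin{lem}
\label{lem:invertible}
There are $\beta_2,\ldots,\beta_t\in\Fq\setminus\{-1\}$ for which $\Fm_1,\ldots,\Fm_t$ are all invertible.
\end{lem}

The proof is in Appendix~\ref{app:invertible}. With this choice, define the following matrices on $\Uc^{\otimes t}$:
\begin{subequations}
\label{eq:Omega}
\begin{align}
\Om_0&:=\Pm^{\otimes t}-(\Pm-\Id)^{\otimes t},\\
\Om_i&:=-\Fm_i\otimes(\Pm+\Bm_{i+1})\otimes\Pm^{\otimes(t-i-1)},\qquad i\in[t-1],\\
\Om_t&:=-\Fm_t.
\end{align}
\end{subequations}
They sum to zero, because
\begin{subequations}
\label{eq:telescope}
\begin{align}
-\sum_{i\in[t]}\Om_i
&=\sum_{i=1}^{t}\Fm_i\otimes\Pm^{\otimes(t-i)}+\sum_{i=2}^{t}\Fm_{i-1}\otimes\Bm_i\otimes\Pm^{\otimes(t-i)}\\
&=\sum_{i=1}^{t}(\Pm-\Id)^{\otimes(i-1)}\otimes\Id\otimes\Pm^{\otimes(t-i)} \label{eq:tel2}\\
&=\Om_0, \label{eq:tel3}
\end{align}
\end{subequations}
where~\eqref{eq:tel2} uses~\eqref{eq:F}, and~\eqref{eq:tel3} telescopes after writing $\Id=\Pm-(\Pm-\Id)$.

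A coordinate of $\Uc^{\otimes t}$ has positions $k_1,\ldots,k_t$. Fix an $\Esf$-subset $\Dc$. For $0\leq i\leq t$, let $\Oc_i$ be the set of coordinates with $k_j\notin\Dc$ for all $j>i$. Let $\Ic$ be the set of coordinates with $k_j\in\Dc$ for all $j$. Write $r_i$ for the rank of $\Om_i$. For every $i\in[t]$, two properties follow from the definitions.
\begin{itemize}
\item (c1) After reordering the tensor factors, $\Om_i=\Id_{\Nsf}\otimes\Am_i$ for some matrix $\Am_i$, where $\Id_{\Nsf}$ acts on the position $k_i$. This holds because $\Fm_i$ acts as the identity on $k_i$, by~\eqref{eq:B} and~\eqref{eq:F}.
\item (c2) We have $r_i=|\Oc_i|=(2\Nsf)^i(2\Nsf-2\Esf)^{t-i}$, and $\Om_i[\Oc_i,\Oc_i]$ is invertible. This holds by Lemmas~\ref{lem:block} and~\ref{lem:invertible}. Consequently, a vector in $\col(\Om_i)$ or $\col(\Om_i^{\T})$ that vanishes on $\Oc_i$ is zero.
\end{itemize}
The counterpart of (c2) for $\Om_0$ accounts for degeneracy. It is proved in Appendix~\ref{app:first}.

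\begin{lem}
\label{lem:first}
We have $r_0=(2\Nsf-2\Esf)^t+(2\Esf)^t$. Every vector in $\col(\Om_0)$ that vanishes on $\Oc_0$ equals $\Om_0\yv$ for some $\yv$ supported on $\Ic$. The same holds for $\Om_0^{\T}$.
\end{lem}

{\it Checks.}
Fix $h\in[\Nsf]$. For $0\leq i\leq t$, write $\Om_i=\Xm_i\Zm_i^{\T}$, where $\Xm_i$ and $\Zm_i$ have $r_i$ linearly independent columns. For $i\in[t]$, we obtain this factorization from one of $\Am_i$ in (c1). Its columns then form $\Nsf$ groups of equal size, and in both $\Xm_i$ and $\Zm_i$ group $k$ vanishes on the rows with $k_i\neq k$. We place the registers of group $k$ in qudit $k$, and all $r_0$ registers of $\Xm_0,\Zm_0$ in qudit $h$. Let
\begin{align}
\Hm_X:=[\Xm_0,\Xm_1,\ldots,\Xm_t],\qquad \Hm_Z:=[\Zm_0,\Zm_1,\ldots,\Zm_t].
\end{align}
By~\eqref{eq:telescope}, $\Hm_X\Hm_Z^{\T}=\sum_{i=0}^t\Om_i=\mathbf 0$. A row with positions $k_1,\ldots,k_t$ acts only on the qudits $h,k_1,\ldots,k_t$. The check weight is thus at most $\Wsf$.

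{\it Erasure correction.}
Let $\uv=(\uv_0,\ldots,\uv_t)$ satisfy $\Hm_X\uv=\mathbf 0$. Suppose that, for each $i\in[t]$, $\uv_i$ is supported on the groups $k\in\Dc$. We put no condition on $\uv_0$, so that both $h\in\Dc$ and $h\notin\Dc$ are covered. We show that $\uv\in\col(\Hm_Z^{\T})$.

Let $\zv_i:=\Xm_i\uv_i$. Then $\zv_i\in\col(\Om_i)$ and $\sum_{i=0}^t\zv_i=\mathbf 0$. For $j\in[t]$, the vector $\zv_j$ vanishes wherever $k_j\notin\Dc$. Hence
\begin{align}
\zv_j \text{ vanishes on } \Oc_i \text{ whenever } j>i. \label{eq:triangular}
\end{align}
In particular, $\zv_0=-\sum_{j\in[t]}\zv_j$ vanishes on $\Oc_0$. By Lemma~\ref{lem:first}, $\zv_0=\Xm_0\Zm_0^{\T}\yv$ for some $\yv$ supported on $\Ic$. The columns of $\Xm_0$ are independent, so $\uv_0=\Zm_0^{\T}\yv$.

The vector $\Hm_Z^{\T}\yv$ lies in the kernel of $\Hm_X$. For each $i\in[t]$, its part $\Zm_i^{\T}\yv$ is supported on the groups $k\in\Dc$. Subtracting $\Hm_Z^{\T}\yv$ from $\uv$, we may therefore assume that $\uv_0=\mathbf 0$.

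Now let $i\in[t]$, and suppose that $\uv_0,\ldots,\uv_{i-1}$ are zero. Then $\zv_i=-\sum_{j>i}\zv_j$ vanishes on $\Oc_i$ by~\eqref{eq:triangular}. Property (c2) gives $\zv_i=\mathbf 0$, and so $\uv_i=\mathbf 0$. By induction, $\uv=\mathbf 0$, which proves the claim.

The same argument applies with $\Hm_X$ and $\Hm_Z$ exchanged and $\Om_i$ replaced by $\Om_i^{\T}$. Together the two statements give~\eqref{eq:correctable} for every $\Esf$-subset $\Dc$.

{\it Rate.}
The final code is the direct sum of the $\Nsf$ codes obtained for $h=1,\ldots,\Nsf$. It has check weight at most $\Wsf$ and corrects any $\Esf$ erasures. Each qudit holds $\msf=\sum_{i=0}^t r_i$ registers. With $\delta=\Esf/\Nsf$,
\begin{align}
\frac{\msf}{(2\Nsf)^t}=\delta^t+\sum_{i=0}^t(1-\delta)^{t-i}=\frac{1-(1-\delta)^{\Wsf}+\delta^{\Wsf}}{\delta}. \label{eq:m}
\end{align}
There are $2\Nsf(2\Nsf)^t$ checks in total. Hence $\Rsf\geq1-2(2\Nsf)^t/\msf=\Phi_{\Wsf}(\delta)$, which is the lower bound in~\eqref{eq:finite}.

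{\it Random noise.}
Rate $0$ is achieved by a product state, so let $0<p<p'<1/2$. Use the code above with $\Esf=\lfloor p'\Nsf\rfloor$ and $\qsf>\max\{4^{\Nsf},(2\Nsf)^t\}$. It suffices to treat the depolarizing channel, since an erasure decoder may ignore $\Dc$. The decoder outputs any vector $\hat\uv$ of weight at most $\Esf-1$ with the observed syndrome, if there is one.

Condition on a set $\Dc$ of hit qudits with $|\Dc|\leq\Esf-1$. Then $\hat\uv$ exists, and it lies in $\Vc_{\Dc'}$ for some $\Dc'$ of size $\Esf-1$. There are two kinds of such sets $\Dc'$.
\begin{itemize}
\item $\Vc_{\Dc}\not\subseteq\Vc_{\Dc'}+\Sc^{\perp}$. Then $\hat\uv\in\Vc_{\Dc'}$ requires the error $\uv$ to lie in a fixed proper subspace of $\Vc_{\Dc}$. This has probability at most $1/\qsf$.
\item $\Vc_{\Dc}\subseteq\Vc_{\Dc'}+\Sc^{\perp}$. For $k\in\Dc$ and $\vv\in\Vc_k$, choose $\vv'\in\Vc_{\Dc'}$ with $\vv-\vv'\in\Sc^{\perp}$. The set $\Dc'\cup\{k\}$ is correctable, so $\vv-\vv'\in\Sc$. Summing over $k$, we find $\uv'\in\Vc_{\Dc'}$ with $\uv-\uv'\in\Sc$. If $\hat\uv\in\Vc_{\Dc'}$, then $\hat\uv-\uv'\in\Sc^{\perp}\cap\Vc_{\Dc'}\subseteq\Sc$, and decoding succeeds.
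\end{itemize}
A union bound over the sets of the first kind bounds the failure probability by
\begin{align}
\Pr(|\Dc|\geq\Esf)+2^{\Nsf}/\qsf, \label{eq:failure}
\end{align}
which decays exponentially in $\Nsf$. Thus $\Phi_{\Wsf}(p')$ is achievable on both channels. Letting $p'$ tend to $p$ completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
\label{rem:dimension}
By~\eqref{eq:m}, $\msf\leq(\Wsf+1)(2\Nsf)^{\Wsf-1}$. For fixed $\Wsf$ and $\qsf$ a power of two, a qudit in the worst-case construction can be taken to consist of $O(\Nsf^{\Wsf-1}\log\Nsf)$ qubits. For the two channels, much smaller qudits suffice. Split the $\Nsf$ qudits into blocks of length $c\log\Nsf$, encode each block separately, and put any leftover qudits in a fixed product state. For a large enough constant $c$, the failure probability vanishes by~\eqref{eq:failure} and a union bound. Every rate below $\Phi_{\Wsf}(p)$ is therefore achievable with $O((\log\Nsf)^{\Wsf})$ qubits per qudit.
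\hfill$\square$
\end{rem}

\section{Conclusions}
\label{sec:conclusion}
We determined the largest rate of stabilizer codes with a prescribed check weight and unrestricted local dimension. One formula governs worst-case erasures in the limit of long blocks, random erasures, and depolarizing noise. Its converse holds in every local dimension and sharpens the bound of Delfosse and Z\'emor. Three questions remain open. The first is whether the upper bound in~\eqref{eq:finite} is exact at every finite length. The second is whether $\Phi_{\Wsf}(p)$ can be approached with a local dimension and a number of checks per qudit that depend only on $p$, $\Wsf$ and the gap. The third is to find the exact capacity for qubits.

\appendices
\section{Proof of Lemma~\ref{lem:monotone}}
\label{app:monotone}
Let $1\leq j<n$. From $\binom{x}{j+1}=\binom{x}{j}\frac{x-j}{j+1}$, we get
\begin{align}
\varphi_{n,a,b}(j)-\varphi_{n,a,b}(j+1)=\frac{(n-b)\binom{b}{j}-(n-a)\binom{a}{j}}{(n-j)\binom{n}{j}}.
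\end{align}
If $a=0$, the numerator is nonnegative. If $a\geq1$, then $j$ times the numerator equals
\[
b(n-b)\binom{b-1}{j-1}-a(n-a)\binom{a-1}{j-1}.
\]
This is nonnegative, because $b\geq a$ and $b(n-b)-a(n-a)=(b-a)(n-a-b)\geq0$.

\section{Proof of Lemma~\ref{lem:block}}
\label{app:block}
Choose distinct nonzero $\theta_1,\ldots,\theta_{\Nsf}\in\Fq$. The vectors $\vv_j=(\theta_1^j,\ldots,\theta_{\Nsf}^j)^{\T}$, for $0\leq j<\Nsf$, form a basis of $\Fq^{\Nsf}$. Let $\Pim_1$, $\Pim_0$ and $\Pim_2$ be the coordinate projections, in this basis, onto the exponents
\[
0\leq j<\Esf,\qquad \Esf\leq j<\Nsf-\Esf,\qquad \Nsf-\Esf\leq j<\Nsf,
\]
respectively. They sum to $\Id$, and the product of two different ones is zero.

For $s\in\{1,2\}$, both $\col(\Id-\Pim_s)$ and $\row(\Id-\Pim_s)$ have dimension $\Nsf-\Esf$, and neither contains a nonzero vector of Hamming weight at most $\Esf$. Indeed, the column space is spanned by $\Nsf-\Esf$ consecutive vectors $\vv_j$, so a nonzero element has fewer than $\Nsf-\Esf$ zeros. The row space is the annihilator of $\Esf$ consecutive vectors $\vv_j$, and these restrict to a basis on any $\Esf$ coordinates, by the Vandermonde determinant.

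Define the idempotent matrix
\[
\Pm:=\begin{bmatrix}\Id-\Pim_1&\mathbf 0\\ \mathbf 0&\Id-\Pim_2\end{bmatrix}.
\]
Evaluating on the images of the three projections gives
\begin{align}
\Pm+\Bm(\beta)=
\begin{bmatrix}\beta&\beta\\ \beta+1&\beta+1\end{bmatrix}\otimes\Pim_1
+\begin{bmatrix}\beta+1&\beta\\ \beta+1&\beta\end{bmatrix}\otimes\Pim_2
+\begin{bmatrix}\beta+1&\beta\\ \beta+1&\beta+1\end{bmatrix}\otimes\Pim_0 .
\end{align}
The first two $2\times2$ matrices have rank one. The third has determinant $\beta+1\neq0$. The vectors $(1,1)$ and $(\beta,\beta+1)$ are linearly independent, and so are $(1,1)$ and $(\beta+1,\beta)$. It follows that
\begin{align*}
\col(\Pm+\Bm(\beta))&=\big((\beta,\beta+1)^{\T}\otimes\col(\Id-\Pim_2)\big)\oplus\big((1,1)^{\T}\otimes\col(\Id-\Pim_1)\big),\\
\row(\Pm+\Bm(\beta))&=\big((1,1)\otimes\row(\Id-\Pim_2)\big)\oplus\big((\beta+1,\beta)\otimes\row(\Id-\Pim_1)\big).
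\end{align*}

Let $\Mm$ be $\Pm$ or $\Pm+\Bm(\beta)$. In both cases $\Mm$ has rank $2(\Nsf-\Esf)$, and neither its column space nor its row space contains a nonzero vector supported on $\Esf$ positions. Take a rank factorization $\Mm=\Xm\Zm^{\T}$, and delete from $\Xm$ and $\Zm$ the rows with positions in an $\Esf$-subset $\Dc$. The two resulting square matrices have trivial kernels. The submatrix of $\Mm$ outside $\Dc$ is the product of the first with the transpose of the second, and is therefore invertible.

\section{Proof of Lemma~\ref{lem:invertible}}
\label{app:invertible}
The matrix $\Fm_1$ is invertible. Suppose that $\Fm_i$ is invertible for some $i\in[t-1]$, and let $\Gm:=\Fm_i^{-1}(\Pm-\Id)^{\otimes i}$. By~\eqref{eq:F},
\[
\Fm_{i+1}=(\Fm_i\otimes\Id_{2\Nsf})\Big(\big(\Gm\otimes\Id_2-\Id\otimes\Bm^{\circ}(\beta_{i+1})\big)\otimes\Id_{\Nsf}\Big).
\]
Triangularizing $\Gm$ over the algebraic closure of $\Fq$, we see that $\Fm_{i+1}$ is invertible if and only if, for every eigenvalue $\mu$ of $\Gm$,
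\[
\det\big(\mu\Id_2-\Bm^{\circ}(\beta_{i+1})\big)=\mu^2-\beta_{i+1}(2\mu+1)\neq0 .
\]
The quantities $\mu^2$ and $2\mu+1$ cannot both vanish, so each eigenvalue excludes at most one value of $\beta_{i+1}$. Counting also the value $-1$, at most $(2\Nsf)^{t-1}+1<\qsf$ values are excluded. A suitable $\beta_{i+1}$ therefore exists.

\section{Proof of Lemma~\ref{lem:first}}
\label{app:first}
Let $\Qm:=\Id-\Pm$, an idempotent of rank $2\Esf$. Then $\Om_0=\Pm^{\otimes t}-(-1)^t\Qm^{\otimes t}$. The matrices $\Pm^{\otimes t}$ and $\Qm^{\otimes t}$ are idempotents whose products, in either order, are zero. Hence
\[
\col(\Om_0)=\col(\Pm^{\otimes t})\oplus\col(\Qm^{\otimes t}),
\]
which gives the value of $r_0$.

Let $\Kc_0$ be the space of vectors in $\col(\Om_0)$ that vanish on $\Oc_0$. Since $\Pm$ is admissible, the restriction of $\col(\Pm^{\otimes t})$ to the coordinates $\Oc_0$ is surjective. Therefore
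\[
\dim\Kc_0=r_0-|\Oc_0|=(2\Esf)^t=|\Ic|.
\]

The matrices $\Pm$ and $\Pm-\Id$ agree in every entry whose row has position outside $\Dc$ and whose column has position in $\Dc$. Thus $\Om_0[\Oc_0,\Ic]=\mathbf 0$, and $\Om_0$ maps the vectors supported on $\Ic$ into $\Kc_0$.

This map is injective. To see this, note that the kernel of $\Qm$ is $\col(\Pm)$, which by admissibility contains no nonzero vector with all its positions in $\Dc$. So $\Qm^{\otimes t}$ is injective on the vectors supported on $\Ic$, and $\Om_0\yv=\mathbf 0$ implies $\Qm^{\otimes t}\yv=\mathbf 0$. By the equality of dimensions, the map is onto $\Kc_0$.

Finally, $\Pm^{\T}$ is also idempotent and admissible, so the same proof applies to $\Om_0^{\T}$.

\end{document}
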